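\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mb}{m_{{\rm b}\alpha}}
\newcommand{\me}{m_{\rm e}}
\newcommand{\er}{e_{\rm r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{\bf Post-Coulombian Dynamics at All Orders\\ and the Collapse of the Classical Atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For $N$ extended charges coupled to the Maxwell field, Kunze and Spohn justified the
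small velocity expansion up to the order $|v/c|^3$ of radiation damping. They needed small
charges, and their bound on the trajectories is as large as the effect of the damping itself.
We justify the expansion at every order. At order $n$ the particles follow an explicit second
order differential equation with a relative error $|v/c|^{n+1}$. The charges need not be small:
only a discrete set of values of $e^2/m_{\rm b}$, with $m_{\rm b}$ the bare mass, is excluded.
The error in the equation of motion is uniform in time. We use this to prove that two opposite
charges spiral in from a distance $\eps^{-1}$ to a distance of order one, and that this takes
the time, of order $\eps^{-3}$, predicted by Larmor's formula.
\end{abstract}

\section{Introduction}

A classical electron bound to a nucleus radiates, and its orbit shrinks. The textbook value for the
lifetime of such an atom, about $10^{-11}$\,s, results from combining Kepler's laws with Larmor's
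formula. Computations of the same kind, carried to high order in $|v/c|$, predict the inspiral of
compact binaries in general relativity. In both cases one eliminates the field by a formal expansion,
trades higher time derivatives for lower ones, and integrates the resulting differential equation
over very many revolutions. To justify these steps, the outcome has to be compared with an actual
solution of the coupled equations for matter and field.

We make this comparison for the Abraham model. In units with $c=1$ it consists of
\begin{gather}
 \partial_tB=-\nabla\wedge E,\qquad
 \partial_tE=\nabla\wedge B-\sum_{\alpha}e_\alpha\varphi(x-q_\alpha)v_\alpha,\label{max1}\\
 \nabla\cdot E=\sum_{\alpha}e_\alpha\varphi(x-q_\alpha),\qquad\nabla\cdot B=0,\label{max2}\\
 \frac{d}{dt}(\mb\gamma_\alpha v_\alpha)
 =e_\alpha\int d^3x\,\varphi(x-q_\alpha)\,[E+v_\alpha\wedge B],\qquad 1\le\alpha\le N.\label{lor}
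\end{gather}
Here $N\ge2$, $v_\alpha=\dot q_\alpha$, $\gamma_\alpha=(1-v_\alpha^2)^{-1/2}$, and the bare masses
$\mb$ are positive. The form factor satisfies
\[
 0\le\varphi\in C_0^\infty(\R^3),\quad\varphi\ \text{radial},\quad
 \varphi(x)=0\ \text{for }|x|\ge R,\quad\int d^3x\,\varphi(x)=1.\tag{C}
\]
Let the particles be a distance of order $\eps^{-1}$ apart, with velocities of order $\sqrt\eps$.
To lowest order they move under Coulomb forces. The first post-Coulombian ($1$PC) approximation is
given by the Darwin Lagrangian
\begin{equation}\label{darwin}
 \cL_{\rm D}=\sum_\alpha\Big(\frac{m_\alpha}{2}u_\alpha^2+\frac{m_\alpha^*}{8}u_\alpha^4\Big)
 -\frac12\sum_{\alpha\ne\beta}\frac{e_\alpha e_\beta}{4\pi|\xi_{\alpha\beta}|}
 \Big(1-\frac{u_\alpha\cdot u_\beta}{2}
 -\frac{(u_\alpha\cdot\xi_{\alpha\beta})(u_\beta\cdot\xi_{\alpha\beta})}{2|\xi_{\alpha\beta}|^2}\Big).
\end{equation}
We write $(r,u)$ for the positions and velocities of an approximating system, and $\xi_{\alpha\beta}$
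for the position of particle $\alpha$ relative to particle $\beta$. The masses are
\[
 m_\alpha=\mb+\tfrac43e_\alpha^2\me,\qquad m_\alpha^*=\mb+\tfrac{16}{15}e_\alpha^2\me,\qquad
 \me=\tfrac12\int d^3k\,|\hat\varphi(k)|^2k^{-2},
\]
with the unitary Fourier transform. At $1.5$PC dipole radiation enters, and the equations become
\begin{equation}\label{15pc}
 \frac{d}{dt}\frac{\partial\cL_{\rm D}}{\partial u_\alpha}-\frac{\partial\cL_{\rm D}}{\partial r_\alpha}
 =\frac{e_\alpha}{6\pi}\,\frac{d}{dt}\sum_{\beta\ne\beta'}
 \frac{e_\beta^2e_{\beta'}}{4\pi m_\beta}\frac{\xi_{\beta\beta'}}{|\xi_{\beta\beta'}|^3}.
\end{equation}

Kunze and Spohn justified the $1$PC approximation in \cite{KS1} and the $1.5$PC approximation in
\cite{KS2}. Their Theorem 3.5 in \cite{KS2} assumes that the $|e_\alpha|$ are small and gives, over
times of order $\eps^{-3/2}$,
\begin{equation}\label{old}
 |q-r|\le C\eps^{1/2},\qquad|v-u|\le C\eps^2,\qquad|\dot v-\dot u|\le C\eps^{7/2}.
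\end{equation}
These bounds have the size of the effect of the right-hand side of \eqref{15pc}. The damping is
detected only through an additional estimate on the energy. Kunze and Spohn ask whether the bound
$|v-u|\le C|v/c|^5$, which formal work takes for granted at $2$PC, can be proved \cite[(1.10)]{KS2},
and they expect a pattern valid at all orders. For a single charge in an external field the same
lack of a pointwise comparison is pointed out in \cite{Sp2}. We know of no rigorous result for
\eqref{max1}--\eqref{lor} beyond $1.5$PC, and of none that follows a bound pair through its inspiral.

Our main result, Theorem \ref{main}, provides for each $n$ a second order equation whose solutions satisfy
\[
 |q-r|\le C\eps^{(n-1)/2},\qquad|v-u|\le C\eps^{(n+2)/2},\qquad|\dot v-\dot u|\le C\eps^{(n+5)/2}.
\]
For $n=3$ this improves each bound in \eqref{old} by a factor $\sqrt\eps$, so that the damping is
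resolved in the trajectories. For $n=4$ it answers the question about $2$PC. The smallness of the
charges is replaced by a nonresonance condition, and the initial field may contain radiation.
Theorem \ref{spiral} then treats two opposite charges over times of order $\eps^{-3}$. It confirms
the decay law derived formally in \cite[\S75, Problem 1]{LL}.

The proof in \cite{KS2} rests on bounds for $\ddot v$ and $\dddot v$ along the true solution.
We estimate no derivative of the true solution beyond $\dot v$. At each time we compare with the
solution of the effective equation that has the same positions and velocities, and only this smooth
path is expanded. The defect in the acceleration then obeys a Volterra inequality. It gains a factor
$\sqrt\eps$ each time light has crossed the system a few times.

Several ingredients are classical. Expansions of the retarded interaction and the associated higher order
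Lagrangians are found in \cite{Ke,DS}. The linearized self-force and its stability were studied in
\cite{BW,Wi}, see also \cite{Sp1}. Comparison with an ordinary differential equation through the present
state is the idea behind inertial manifolds for small delays \cite{Dr,Ch,CS}, and it was proposed as an
explanation of order reduction in \cite{CKMR}. We do not use the theorems of those papers. In our problem
the delays depend on the state, and the self-force is not a small perturbation.

\section{Scales}\label{scales}

We put $\eta=\sqrt\eps$. Four time scales occur. A charge feels its own field over times of order $1$,
light crosses the system in a time of order $\eps^{-1}$, a revolution takes a time of order
$\eps^{-3/2}$, and radiation changes an orbit substantially over times of order $\eps^{-3}$.
For $\Lambda\ge1$ the relevant part of phase space is
\[
 \cD_\eps(\Lambda)=\Big\{(r,u):\ (\Lambda\eps)^{-1}\le|r_\alpha-r_\beta|\le\Lambda\eps^{-1}\ (\alpha\ne\beta),
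 \quad|u_\alpha|\le\Lambda\eta\Big\}.
\]

A smooth, translation invariant function $P(q,v,\dot v,\dots,v^{(l)})$ has \emph{weight} $k$ if
\[
 P(\lambda^{-2}q,\lambda v,\lambda^4\dot v,\dots,\lambda^{3l+1}v^{(l)})
 =\lambda^kP(q,v,\dot v,\dots,v^{(l)}),\qquad\lambda>0.
\]
Weights add under multiplication, and a time derivative raises the weight by $3$. We call $P$ an
\emph{expression} if it is a polynomial in $v,\dots,v^{(l)}$ whose coefficients are translation invariant
and smooth away from collisions. Since $\cD_1(\Lambda)$ is compact up to translations, an expression
$P(q,v)$ of weight $k$ is $\cO(\eta^k)$ on $\cD_\eps(\Lambda)$. The Coulomb force has weight $4$.

A unit charge that has always moved with velocity $v$ carries the fields
$E_v=-\nabla\phi_v+(v\cdot\nabla\phi_v)v$ and $B_v=-v\wedge\nabla\phi_v$, where
$\hat\phi_v=\hat\varphi/(k^2-(k\cdot v)^2)$. We consider initial data of the form
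\begin{equation}\label{data}
 (q^0,v^0)\in\cD_\eps(\Lambda),\qquad
 (E,B)(x,0)=\sum_\alpha e_\alpha(E_{v_\alpha^0},B_{v_\alpha^0})(x-q_\alpha^0)+(E^1,B^1)(x).
\end{equation}
The fields $E^1,B^1$ are smooth, divergence free, supported in $|x-q_1^0|\le\Lambda\eps^{-1}$, and satisfy
\begin{equation}\label{rad}
 |E^1|+|B^1|\le\Lambda\eps^2,\qquad|\nabla E^1|+|\nabla B^1|\le\Lambda\eps^3.
\end{equation}
So the initial radiation may be as strong as the Coulomb field between the particles.
In \cite{KS1,KS2} one has $E^1=B^1=0$.

For finite energy data satisfying \eqref{max2} there is a unique global solution, with $q\in C^2$, and
the energy $\sum_\alpha\mb\gamma_\alpha+\frac12\int(E^2+B^2)$ is conserved; see
\cite[Section 1]{KS1} and \cite{KoS,BDD}. For the data \eqref{data} the energy is bounded uniformly in
small $\eps$. Hence \eqref{lor} and the Cauchy--Schwarz inequality give
\begin{equation}\label{crude}
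 \sup_{t\ge0}|v_\alpha(t)|<1,\qquad\sup_{t\ge0}|\dot v_\alpha(t)|\le C_0,
\end{equation}
with $C_0$ independent of $\eps$.

Throughout, $\eps$ is sufficiently small and $\|f\|_I=\sup_I|f|$. Constants may depend on $\varphi$,
the masses and charges, $n$, and $\Lambda$, but not on $\eps$, $t$, or the particular data.

\section{Main results}

Let $\psi=\varphi*\varphi$ and write $\psi(x)=\psi_r(|x|)$. The linearized self-force has the memory kernel
\[
 W(\tau)=\tfrac23\,\tau\psi_r(\tau),\qquad\text{with Laplace transform}\quad
 \tilde W(\lambda)=\int_0^{2R}d\tau\,e^{-\lambda\tau}W(\tau).
\]
Note that $W\ge0$ and $\tilde W(0)=\frac43\me$. We require that no charge has an undamped
self-oscillation:
\[
 \mb+e_\alpha^2\,\tilde W(i\omega)\ne0\qquad\text{for all }\omega\in\R\text{ and }1\le\alpha\le N.\tag{N}
\]

\begin{lemma}\label{generic}
There is a set $\Sigma\subset[3/(4\me),\infty[$, depending only on $\varphi$ and having finitely many points
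in each bounded interval, such that {\rm(N)} holds if and only if $e_\alpha^2/\mb\notin\Sigma$ for all
$\alpha$. If $\hat\varphi$ has no real zero, then $\Sigma$ is empty.
\end{lemma}

The proof is in Appendix B. In particular, (N) holds for small charges.

In Section \ref{construct} we define expressions $a^{(k)}(r,u)\in\R^{3N}$ of weight $k+4$, $k\ge0$,
by an explicit recursion. They depend neither on $\eps$ nor on the data. The Coulomb acceleration is
$a^{(0)}$, and $a^{(1)}=0$. The Darwin correction is $a^{(2)}$, and $m_\alpha a^{(3)}_\alpha$ is the
right-hand side of \eqref{15pc}. The effective equation at order $\frac n2$PC is
\begin{equation}\label{eff}
 \dot r=u,\qquad\dot u=h_n(r,u):=\sum_{k=0}^na^{(k)}(r,u).
\end{equation}

\begin{theorem}\label{main}
Assume {\rm(C)} and {\rm(N)}. Fix $n\ge0$ and $\Lambda\ge1$, and put $t_n=16(n+6)\Lambda\eps^{-1}$.
Consider the solution of \eqref{max1}--\eqref{lor} with data \eqref{data}, \eqref{rad}.

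{\rm(a)} There are $\eps_1,C>0$ such that for $\eps\le\eps_1$
\begin{equation}\label{maina}
 |\dot v(t)-h_n(q(t),v(t))|\le C\eps^{(n+5)/2}
\end{equation}
at every time $t\ge t_n$ for which $(q,v)$ stays in $\cD_\eps(2\Lambda)$ on $[0,t]$.

{\rm(b)} For each $T>0$ there are $\eps_1,C>0$ with the following property. Let $\eps\le\eps_1$, and suppose
that the solution of the Coulomb dynamics with data $(q^0,v^0)$ stays in $\cD_\eps(\Lambda)$ on
$[0,T\eps^{-3/2}]$. Then $(q,v)$ stays in $\cD_\eps(2\Lambda)$ on this interval. The solution of \eqref{eff}
with $(r,u)(t_n)=(q,v)(t_n)$ exists on $[t_n,T\eps^{-3/2}]$, and there
\begin{equation}\label{mainb}
 |q-r|\le C\eps^{(n-1)/2},\qquad|v-u|\le C\eps^{(n+2)/2},\qquad|\dot v-\dot u|\le C\eps^{(n+5)/2}.
\end{equation}
\end{theorem}

\begin{remarks}
(a) The hypothesis of part (b) is the one of \cite{KS2}. If the rescaled Coulomb solution exists
without collision on $[0,T]$, it holds for some $\Lambda$. As in \cite{KS2}, the data are matched after
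a time of order $\eps^{-1}$.

(b) The bounds \eqref{mainb} persist, with the same proof, if $(r,u)$ solves \eqref{eff} only up to an error
$\cO(\eps^{(n+5)/2})$ in $\dot u$. For $n=3$ this covers \eqref{15pc}, see Section \ref{construct}.

(c) The theorem at order $n+1$ shows that the exponent in \eqref{maina} is optimal wherever
$a^{(n+1)}\ne0$. We do not claim that $\sum_ka^{(k)}$ converges, and we claim nothing if (N) fails.
\end{remarks}

Now let $N=2$ and $e_1e_2<0$. We put
\[
 M=m_1+m_2,\quad\mu=\frac{m_1m_2}{M},\quad\kappa=-\frac{e_1e_2}{4\pi},\quad
 \er=\mu\Big(\frac{e_1}{m_1}-\frac{e_2}{m_2}\Big),\quad\Gamma=\frac{\er^2\kappa}{6\pi\mu^2}>0,
\]
and $\xi=q_1-q_2$, $\zeta=v_1-v_2$, $V=(m_1v_1+m_2v_2)/M$. The osculating Kepler orbit has energy,
angular momentum, semi-latus rectum and squared eccentricity
\[
 H=\frac\mu2\zeta^2-\frac{\kappa}{|\xi|},\qquad L=\mu\,\xi\wedge\zeta,\qquad
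 p=\frac{L^2}{\mu\kappa},\qquad\sigma=1+\frac{2Hp}{\kappa}.
\]
For $\sigma<1$ we define
\[
 \cT(p,\sigma)=\frac{2p^3}{3\Gamma\,b(1+b)^2},\qquad b=\sqrt{1-\sigma}.
\]

\begin{theorem}\label{spiral}
Assume {\rm(C)} and {\rm(N)}, let $N=2$ and $e_1e_2<0$, and fix $\bar\sigma\in[0,1[$. There are
$p_*,\eps_1,C>0$ with the following property. Let $\eps\le\eps_1$, let the initial field be as in
\eqref{data} with $E^1=B^1=0$, and suppose that
\[
 p(0)=\eps^{-1},\qquad\sigma(0)=\sigma_0\le\bar\sigma,\qquad|V(0)|\le\eps^{3/2}.
\]
Then the first time $t_*$ at which $p=p_*$ is finite. For $0\le t\le t_*$ the quantities $p,\sigma,V$ at
time $t$ satisfy $p\le2\eps^{-1}$, $\sigma\le(1+\bar\sigma)/2$, and
\begin{equation}\label{laws}
 |V|\le Cp^{-3/2},\qquad|\sigma-\sigma_0(\eps p)^{3/2}|\le Cp^{-1/2},\qquad
 |t_*-t-\cT(p,\sigma)|\le Cp^{5/2}.
\end{equation}
In particular $|q_1(t_*)-q_2(t_*)|\le C$ and $t_*=\eps^{-3}\,\cT(1,\sigma_0)\,(1+\cO(\sqrt\eps))$.
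\end{theorem}

Thus the orbit becomes nearly circular and shrinks to a size independent of $\eps$. For a circular
orbit the lifetime is $\eps^{-3}/(6\Gamma)$ to leading order, which is the Larmor value. The theorem
does not control the orbital phase, and it says nothing about times after $t_*$.

\section{Expansion of the Lorentz force}

\subsection{The retarded equation}

We continue the trajectories by $q_\alpha(t)=q_\alpha^0+tv_\alpha^0$ for $t\le0$. The retarded potentials
of a unit charge on the path $q_\beta$, smeared once more with $\varphi$, are
\begin{equation}\label{pot}
 (\phi_\beta,A_\beta)(x,t)=\int\frac{d^3y}{4\pi|y|}\,\psi\big(x-y-q_\beta(t-|y|)\big)\,
 \big(1,v_\beta(t-|y|)\big).
\end{equation}
They are the convolutions with $\psi$ of the Li\'enard--Wiechert potentials of a point charge. We set
\begin{gather}
 F_{\alpha\beta}=\big[-\nabla\phi_\beta-\partial_tA_\beta+v_\alpha\wedge(\nabla\wedge A_\beta)\big]
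 (q_\alpha(t),t),\label{force}\\
 \cE_\alpha[q](t)=\frac{d}{dt}(\mb\gamma_\alpha v_\alpha)-\sum_{\beta=1}^Ne_\alpha e_\beta F_{\alpha\beta}.
 \nonumber
\end{gather}
At $t=0$ the retarded fields coincide with the sum in \eqref{data}. The true field is therefore the
retarded field plus the free Maxwell field with data $(E^1,B^1)$. If $f_\alpha^{\rm in}$ denotes the
right-hand side of \eqref{lor} for this free field, then
\begin{equation}\label{exact}
 \cE_\alpha[q](t)=f_\alpha^{\rm in}(t),\qquad t\ge0.
\end{equation}

Put $\ell=4\Lambda\eps^{-1}$. A path $q$ is \emph{admissible at} $t$ if it is $C^1$, piecewise $C^2$, and
$(q,v)\in\cD_\eps(2\Lambda)$ on $[t-\ell,t]$. For $\alpha\ne\beta$ and $|y|\le2R$ the delay $\tau$, defined by
$\tau=|q_\alpha(t)+y-q_\beta(t-\tau)|$, then lies between $(4\Lambda\eps)^{-1}$ and $3\Lambda\eps^{-1}$. For
$\alpha=\beta$ only delays up to $3R$ contribute. So $\cE[q](t)$ depends only on the restriction of $q$ to
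$[t-\ell,t]$.

A path is \emph{slow at} $t$ if on $[t-\ell,t+\ell]$ it is smooth, lies in $\cD_\eps(2\Lambda)$, and satisfies
$|v^{(l)}|\le C_l\eta^{3l+1}$ for all $l$. Estimates for slow paths may depend on finitely many of the $C_l$.
On a slow path an expression of weight $k$ is $\cO(\eta^k)$.

\subsection{Expansion of the potentials}

For $j\ge0$ let
\[
 G_j(z)=\int\frac{d^3y}{4\pi}\,\psi(y)|z-y|^{j-1},\qquad
 (\phi_\beta^j,A_\beta^j)(x,t)=\frac{(-1)^j}{j!}\,\partial_t^j\Big[G_j(x-q_\beta(t))\,(1,v_\beta(t))\Big].
\]
Define $F_{\alpha\beta}^j$ by \eqref{force} with these potentials.

\begin{lemma}\label{potexp}
If $q$ is slow at $t$, then $F_{\alpha\beta}(t)=\sum_{j=0}^JF_{\alpha\beta}^j(t)+\cO(\eta^{J+1})$
for all $J,\alpha,\beta$.
\end{lemma}

\begin{proof}
It suffices to show that $(\phi_\beta,A_\beta)-\sum_{j\le J}(\phi_\beta^j,A_\beta^j)$ and its first derivatives
are $\cO(\eta^{J+1})$ at $(q_\alpha(t),t)$.

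Let $\alpha=\beta$ and $|x-q_\alpha(t)|\le R$. Then only $|y|\le4R$ contributes to \eqref{pot}. We expand
$\psi(x-y-q_\alpha(t-\tau))(1,v_\alpha(t-\tau))$ at $\tau=0$ and put $\tau=|y|$. After integration over $y$, the
Taylor terms are $(\phi_\alpha^j,A_\alpha^j)$. For $l\ge1$ we have $|\partial_t^lq_\alpha|\le C\eta^{3l-2}\le C\eta^l$.
Hence the remainder and its first derivatives are $\cO(\eta^{J+1})$.

Let $\alpha\ne\beta$. We fix the time $t_0$ under consideration and introduce
\[
 s=\eta^3(t-t_0),\qquad X=\eps(x-q_\beta(t_0)),\qquad Q(s)=\eps(q_\beta(t)-q_\beta(t_0)),\qquad
 g(X,s)=|X-Q(s)|.
\]
For the relevant $X$ and $s$, the function $g$ is bounded away from zero, and all derivatives of $g$ and $Q$
are bounded uniformly in $\eps$. For $0\le\lambda\le\eta$ define $s'$ and $\Phi_f$ by
\[
 s=s'+\lambda g(X,s'),\qquad\Phi_f(X,s,\lambda)=\frac{f(X,s')}{1+\lambda(\partial_sg)(X,s')}.
\]
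The scalar Li\'enard--Wiechert potential equals $\eps\Phi_f(X,s,\eta)$ with $f=1/(4\pi g)$. The vector
potential equals $\eps\eta\Phi_f(X,s,\eta)$ with $f=Q'/(4\pi g)$. The denominator in $\Phi_f$ is at least
$1/2$, so all derivatives of $\Phi_f$ are uniformly bounded. For a test function $\chi$ and small $\lambda$,
\[
 \int ds\,\chi(s)\,\Phi_f(X,s,\lambda)=\int ds'\,\chi\big(s'+\lambda g(X,s')\big)f(X,s').
\]
Differentiating $j$ times at $\lambda=0$ and integrating by parts gives Lagrange's formula
$\partial_\lambda^j\Phi_f|_{\lambda=0}=(-1)^j\partial_s^j(g^jf)$. In the original variables the $j$th Taylor
term of the potentials is therefore
\[
 \frac{(-1)^j}{4\pi\,j!}\,\partial_t^j\Big[|x-q_\beta(t)|^{j-1}(1,v_\beta(t))\Big],
\]
and the remainder after order $J$ is $\cO(\eta^{J+1})$ together with its first derivatives. Convolution with
$\psi$ completes the proof.
\end{proof}

\subsection{Summary of the expansion}

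The mean of $|z-y|^{j-1}$ over the sphere $|y|=\varrho<|z|$ equals
$[(|z|+\varrho)^{j+1}-(|z|-\varrho)^{j+1}]/[2(j+1)\varrho|z|]$. Hence there are constants $c_{ji}$, with
$c_{j0}=1$, such that
\begin{equation}\label{Gj}
 G_j(z)=\frac1{4\pi}\sum_{0\le i\le j/2}c_{ji}|z|^{j-1-2i},\qquad|z|>2R.
\end{equation}
For odd $j$ the function $G_j$ is a polynomial, so \eqref{Gj} holds for all $z$.

For $\alpha\ne\beta$ it follows that $F_{\alpha\beta}^j$ is a finite sum of expressions whose weights are at
least $j+4$ and have the parity of $j$. For odd $j$ this is also true of $F_{\alpha\alpha}^j$. For even $j$ the
term $F_{\alpha\alpha}^j$ is a polynomial in $v_\alpha,\dot v_\alpha,\dots$, and each monomial carries a total of
$j$ or $j+2$ time derivatives of $q_\alpha$. Since $\partial_t^lq_\alpha$ has weight $3l-2$, these weights are
even and at least $j$. After expanding $\gamma_\alpha$, the formal series
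\begin{equation}\label{series}
 \frac{d}{dt}(\mb\gamma_\alpha v_\alpha)-\sum_{j\ge0}\sum_\beta e_\alpha e_\beta F_{\alpha\beta}^j
\end{equation}
thus has finitely many terms of each weight. Let $\cE_\alpha^{(k)}$ be its part of weight $k+4$.

\begin{lemma}\label{expansion}
The series \eqref{series} has no terms of weight less than $4$. If $q$ is slow at $t$, then
\begin{equation}\label{Eexp}
 \cE[q](t)=\sum_{k=0}^n\cE^{(k)}+\cO(\eta^{n+5}).
\end{equation}
Moreover $\cE^{(1)}=0$ and $\cE_\alpha^{(3)}=-\frac{e_\alpha}{6\pi}\sum_\beta e_\beta\ddot v_\beta$. For even $k$
there is a scalar expression $\cL^{(k)}$ of weight $k+2$ such that
\begin{equation}\label{EL}
 \cE_\alpha^{(k)}=-\frac{\partial\cL^{(k)}}{\partial q_\alpha}
 +\frac{d}{dt}\sum_{l\ge0}\Big(-\frac{d}{dt}\Big)^l\frac{\partial\cL^{(k)}}{\partial v_\alpha^{(l)}}.
\end{equation}
Here $\cL^{(0)}$ is the Coulomb Lagrangian with masses $m_\alpha$, and $\cL^{(0)}+\cL^{(2)}=\cL_{\rm D}$.
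\end{lemma}

\begin{proof}
The terms of odd weight come from odd $j$. We have $G_1=1/(4\pi)$ and $G_3=(z^2+c_{31})/(4\pi)$. Therefore
$F_{\alpha\beta}^1=\ddot v_\beta/(4\pi)$, and $F_{\alpha\beta}^3=-\ddot v_\beta/(12\pi)$ up to terms of weight at
least $9$. For odd $j\ge5$ all weights are at least $9$. This gives $\cE^{(1)}$ and $\cE^{(3)}$.

For even $j$ put $z=q_\alpha(t)-q_\beta(t')$ and
$U_{\alpha\beta}^j(t,t')=(1-v_\alpha(t)\cdot v_\beta(t'))\,G_j(z)$. Consider the formal Lagrangian
\begin{equation}\label{fokker}
 \cL=-\sum_\alpha\mb\sqrt{1-v_\alpha^2}-\frac12\sum_{j\ {\rm even}}\sum_{\alpha,\beta}
 \frac{e_\alpha e_\beta}{j!}\,(-\partial_t\partial_{t'})^{j/2}U_{\alpha\beta}^j\Big|_{t'=t}.
\end{equation}
Since $U_{\alpha\beta}^j(t,t')=U_{\beta\alpha}^j(t',t)$, the variation of $\int dt\,\cL$ is obtained by varying only the
path at time $t$ and dropping the factor $\frac12$. On the diagonal $\partial_t+\partial_{t'}$ is a total
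derivative, so under the integral we may then replace $(-\partial_t\partial_{t'})^{j/2}$ by $\partial_{t'}^j$. The
result is the variation of $-e_\alpha e_\beta\int dt\,(\phi_\beta^j-v_\alpha\cdot A_\beta^j)(q_\alpha(t),t)$ at fixed
potentials, which yields the Lorentz force $e_\alpha e_\beta F_{\alpha\beta}^j$. So the part of even weight in
\eqref{series} is the Euler--Lagrange expression of $\cL$. All weights in $\cL$ are even and nonnegative, and the
part of weight $0$ is constant. With $\cL^{(k)}$ the part of weight $k+2$ we obtain \eqref{EL}, and there are
no terms of weight less than $4$ in \eqref{series}. Now \eqref{Eexp} follows from Lemma \ref{potexp} with
$J=n+4$.

It remains to compute the first terms of $\cL$. The terms with $\alpha=\beta$ are even under $q\mapsto-q$, so
each monomial has an even number of factors. Its weight is even as well. If it contains a derivative of
$v_\alpha$, its weight is therefore at least $8$. Below weight $8$ we may thus evaluate these terms for uniform
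motion. For a smooth radial function $f$ and even $j$ one has
$(v\cdot\nabla)^jf(0)=|v|^j\Delta^{j/2}f(0)/(j+1)$. Moreover $\Delta^{j/2}G_j=j!\,G_0$ and $G_0(0)=2\me$.
Hence the terms with $\alpha=\beta$ contribute
\[
 -e_\alpha^2\me(1-v_\alpha^2)\sum_{j\ {\rm even}}\frac{|v_\alpha|^j}{j+1}
 =e_\alpha^2\me\Big(-1+\frac23v_\alpha^2+\frac2{15}v_\alpha^4+\frac2{35}v_\alpha^6+\dots\Big),
\]
which produces $m_\alpha$ and $m_\alpha^*$. For $\alpha\ne\beta$, the terms of weight at most $4$ come from
$U^0_{\alpha\beta}=(1-v_\alpha\cdot v_\beta)/(4\pi|z|)$ and from
\[
 -\partial_t\partial_{t'}|z|=\frac{v_\alpha\cdot v_\beta}{|z|}-\frac{(v_\alpha\cdot z)(v_\beta\cdot z)}{|z|^3}.
\]
They add up to the second sum in \eqref{darwin}.
\end{proof}

The same computation gives the $2$PC Lagrangian of the Abraham model,
\[
 \cL^{(4)}=\sum_\alpha\frac{\mb+\frac{32}{35}e_\alpha^2\me}{16}\,v_\alpha^6
 -\sum_{\alpha\ne\beta}\frac{e_\alpha e_\beta}{4\pi}
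 \Big[\frac14\partial_t\partial_{t'}\big(v_\alpha(t)\cdot v_\beta(t')|z|\big)
 +\frac1{48}(\partial_t\partial_{t'})^2|z|^3\Big]_{t'=t}.
\]

\section{Construction of the effective dynamics}\label{construct}

Let $h=\sum_ka^{(k)}$ be a finite sum of expressions $a^{(k)}(r,u)$ of weight $k+4$, and put
$D_h=u\cdot\nabla_r+h\cdot\nabla_u$. For an expression $P$ we denote by $P|_h$ the function of $(r,u)$ obtained
by substituting $r$ for $q$ and $D_h^lu$ for $v^{(l)}$. This is the value of $P$ along solutions of $\dot u=h$,
and $(\frac{d}{dt}P)|_h=D_h(P|_h)$.

The operator $D_0=u\cdot\nabla_r+a^{(0)}\cdot\nabla_u$ raises weights by $3$, and $a^{(k)}\cdot\nabla_u$ raises
them by $3+k$. So if $P$ has weight $k$, then $P|_h$ is a finite sum of expressions of weight at least $k$. Its
part of weight $k+i$ involves only $a^{(0)},\dots,a^{(i)}$. Since
\[
 \cE_\alpha^{(0)}=m_\alpha\dot v_\alpha-\sum_{\beta\ne\alpha}\frac{e_\alpha e_\beta}{4\pi}
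 \frac{\xi_{\alpha\beta}}{|\xi_{\alpha\beta}|^3},
\]
we take for $a^{(0)}$ the Coulomb acceleration, and for $k\ge1$ we define
\begin{equation}\label{rec}
 m_\alpha a_\alpha^{(k)}=-\Big(\text{the part of weight $k+4$ of }\ \sum_{i=1}^k\cE_\alpha^{(i)}\big|_{h_{k-1}}\Big).
\end{equation}
By construction,
\begin{equation}\label{resid}
 \sum_{k=0}^n\cE^{(k)}\big|_{h_n}\quad\text{is a finite sum of expressions of weight at least }n+5.
\end{equation}

Lemma \ref{expansion} gives $a^{(1)}=0$. It follows that $\cE^{(2)}|_{h_2}$ has no part of weight $7$, so
$m_\alpha a_\alpha^{(3)}=\frac{e_\alpha}{6\pi}\sum_\beta e_\beta D_0a_\beta^{(0)}$. This is the right-hand side of
\eqref{15pc}. Equation \eqref{15pc} is linear in $\dot u$, with a coefficient matrix that differs from the mass
matrix by $\cO(\eps)$. By \eqref{resid}, $h_3$ solves it up to $\cO(\eps^4)$. Hence \eqref{15pc} implies
$\dot u=h_3+\cO(\eps^4)$.

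\begin{lemma}\label{slow}
A solution of \eqref{eff} with $(r,u)(t)\in\cD_\eps(\Lambda)$ is slow at $t$, with constants $C_l$ depending only
on $n$, $\Lambda$ and the model. It satisfies $\cE[r](t)=\cO(\eta^{n+5})$.
\end{lemma}

\begin{proof}
On $\cD_\eps(2\Lambda)$ we have $|h_n|\le C\eps^2$. During a time $\ell$ the velocities therefore change by
$\cO(\eps)$ and the positions by $\cO(\eps^{-1/2})$, so the solution stays in $\cD_\eps(2\Lambda)$. All terms of
$u^{(l)}=D_{h_n}^lu$ have weight at least $3l+1$. Thus $r$ is slow, and \eqref{Eexp} and \eqref{resid} apply.
\end{proof}

\section{Comparison of the true and the effective motion}

We introduce the Volterra operators
\[
 (\cV_\alpha f)(t)=\mb f(t)+e_\alpha^2\int_0^{2R}d\tau\,W(\tau)f(t-\tau).
\]
The next two lemmas are proved in Appendices A and B.

\begin{lemma}\label{diff}
Let $q$ be admissible at $t$, let $r$ be slow at $t$, and suppose that $(q,v)(t)=(r,u)(t)$. Then
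$\delta=\dot v-\dot u$ satisfies
\[
 \big|\cE_\alpha[q](t)-\cE_\alpha[r](t)-(\cV_\alpha\delta_\alpha)(t)\big|\le C\eta\,\|\delta\|_{[t-\ell,t]}.
\]
\end{lemma}

\begin{lemma}\label{volterra}
Assume {\rm(N)}. There are $C,\nu>0$ such that for $t'\le t$ and all bounded, piecewise continuous $f$
\[
 |f(t)|\le C\|\cV_\alpha f\|_{[t',t]}+Ce^{-\nu(t-t')}\|f\|_{[t'-2R,\,t'[}.
\]
\end{lemma}

They lead to the following estimate, which is local in time and does not refer to the initial data.

\begin{proposition}\label{local}
Assume {\rm(N)}, fix $n,\Lambda,C_0$, and put $\Theta=8(n+5)\Lambda$. There are $\eps_1,C>0$ such that the
following holds for $\eps\le\eps_1$. Let $q$ be a $C^2$ path with $(q,v)\in\cD_\eps(\Lambda)$ and
$|\dot v|\le C_0$ on $I=[t-\Theta\eps^{-1},t]$. Suppose that $\cE[q](s)=0$ whenever $[s-\ell,s]\subset I$. Then
\[
 |\dot v(t)-h_n(q(t),v(t))|\le C\eta^{n+5}.
\]
\end{proposition}

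\begin{proof}
Put $w=\dot v-h_n(q,v)$. Fix $s$ with $I_s=[s-\ell,s]\subset I$. Let $(r,u)$ solve \eqref{eff} with
$(r,u)(s)=(q,v)(s)$, and let $\delta=\dot v-\dot u$. On $I_s$ we have
\[
 |v-u|\le\ell\|\delta\|_{I_s},\qquad|q-r|\le\ell^2\|\delta\|_{I_s},\qquad\delta-w=h_n(q,v)-h_n(r,u).
\]
Both $q$ and $r$ stay within $\cO(\eps^{-1/2})$ of $q(s)$. Hence the segment from $(q,v)$ to $(r,u)$ lies in
$\cD_\eps(2\Lambda)$, where $|\nabla_rh_n|\le C\eta^6$ and $|\nabla_uh_n|\le C\eta^3$. Therefore
\[
 \|\delta-w\|_{I_s}\le C(\eta^6\ell^2+\eta^3\ell)\|\delta\|_{I_s}\le C\eta\|\delta\|_{I_s}.
\]
For small $\eps$ this gives $\|\delta\|_{I_s}\le2\|w\|_{I_s}$ and $\|\delta-w\|_{I_s}\le C\eta\|w\|_{I_s}$.
Since $\cE[q](s)=0$, Lemmas \ref{slow} and \ref{diff} imply
\[
 |(\cV_\alpha w_\alpha)(s)|\le C\eta\|w\|_{I_s}+C\eta^{n+5}.
\]
Now let $[s-2\ell,s]\subset I$ and apply Lemma \ref{volterra} on $[s-\ell,s]$. As $e^{-\nu\ell}\le\eta$, we get
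\[
 |w(s)|\le C\eta\|w\|_{[s-2\ell,s]}+C\eta^{n+5}.
\]
So $\omega_i=\|w\|_{[t-2i\ell,t]}$ satisfies $\omega_i\le C\eta\,\omega_{i+1}+C\eta^{n+5}$ for $0\le i\le n+4$.
Finally $\omega_{n+5}=\|w\|_I\le C$, and iteration yields $\omega_0\le C\eta^{n+5}$.
\end{proof}

The initial time span is covered by a cruder bound.

\begin{lemma}\label{layer}
Assume {\rm(N)}, \eqref{data} and \eqref{rad}, and suppose that $(q,v)\in\cD_\eps(2\Lambda)$ on $[0,t]$. Then
$f^{\rm in}(s)=0$ for $4\Lambda\eps^{-1}\le s\le t$, and on $[0,t]$
\begin{equation}\label{layerest}
 |\dot v|\le C\eps^2,\qquad
 \cV_\alpha\dot v_\alpha=m_\alpha a_\alpha^{(0)}(q)+f_\alpha^{\rm in}+\cO(\eps^{5/2}).
\end{equation}
For any fixed $\Theta'$ and small $\eps$, the hypothesis holds with $t=\Theta'\eps^{-1}$.
\end{lemma}

\begin{proof}
By Kirchhoff's formula and \eqref{rad}, the free field is $\cO(\eps^2)$ at times $s\le4\Lambda\eps^{-1}$, and it
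vanishes where $|x-q_1^0|<s-\Lambda\eps^{-1}$. The support of charge $\alpha$ is contained in
$|x-q_1^0|\le\Lambda\eps^{-1}+s/4+R$. Hence $f^{\rm in}(s)=0$ for $s\ge4\Lambda\eps^{-1}$, and
$f^{\rm in}=\cO(\eps^2)$ on $[0,t]$.

For $s\in[0,t]$ let $r$ be the uniform motion with $(r,u)(s)=(q,v)(s)$. We use Lemmas \ref{expansion} and
\ref{diff} with $2\Lambda$ in place of $\Lambda$. The continued path $q$ is then admissible at $s$, the path $r$
is slow at $s$, and $\cE_\alpha[r](s)=-m_\alpha a_\alpha^{(0)}(q(s))+\cO(\eta^5)$. Since $\dot v=0$ at negative
times, \eqref{exact} gives
\[
 \cV_\alpha\dot v_\alpha=m_\alpha a_\alpha^{(0)}(q)+f_\alpha^{\rm in}+\cO\big(\eta^5+\eta\|\dot v\|_{[0,t]}\big)
 \quad\text{on }[0,t].
\]
Lemma \ref{volterra} with $t'=0$ yields $\|\dot v\|_{[0,t]}\le C\eps^2+C\eta\|\dot v\|_{[0,t]}$, and
\eqref{layerest} follows. For $t\le\Theta'\eps^{-1}$ the velocities thus change by $\cO(\eps)$ and the positions by
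$\cO(\eps^{-1/2})$. By continuity the solution cannot leave $\cD_\eps(2\Lambda)$ during that time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We apply Proposition \ref{local} with $2\Lambda$ in place of $\Lambda$ and with $C_0$ from \eqref{crude}.
For $t\ge t_n$ the interval $I$ begins after time $4\Lambda\eps^{-1}$. So $\cE[q]=0$ on $I$ by \eqref{exact} and
Lemma \ref{layer}.

(b) Put $Y(s)=(\eps q,\eta^{-1}v)(\eta^{-3}s)$ and $w=\dot v-h_n(q,v)$. Then
\[
 Y'=X_\eta(Y)+(0,\eta^{-4}w),\qquad X_\eta(r,u)=\Big(u,\sum_{k=0}^n\eta^ka^{(k)}(r,u)\Big).
\]
On $\cD_1(2\Lambda)$ the vector fields $X_\eta$ are bounded and Lipschitz, uniformly in $\eta\le1$, and
$|X_\eta-X_0|\le C\eta$. As long as $Y\in\cD_1(2\Lambda)$, Lemma \ref{layer} gives $\eta^{-4}|w|\le C$ for
$s\le s_n:=\eta^3t_n=\cO(\eta)$, and part (a) gives $\eta^{-4}|w|\le C\eta^{n+1}$ for $s\ge s_n$. By Gronwall's
inequality, $Y$ is within $C\eta$ of the rescaled Coulomb solution up to time $T$ or its first exit from
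$\cD_1(2\Lambda)$. The Coulomb solution lies in $\cD_1(\Lambda)$, so for small $\eps$ there is no exit.

The same argument keeps the rescaled solution $Z$ of \eqref{eff}, with $Z(s_n)=Y(s_n)$, in $\cD_1(2\Lambda)$ on
$[s_n,T]$. Gronwall's inequality then gives $|Y-Z|\le C\eta^{n+1}$ there, and the differential equations give
$|Y'-Z'|\le C\eta^{n+1}$. In the original variables this is \eqref{mainb}.
\end{proof}

\section{The inspiral of two opposite charges}

This section contains the proof of Theorem \ref{spiral}. From here on $\eta$ stands for the current value of
$p^{-1/2}$. We take $n=4$ and write $h=h_4$, $D=D_h$. With $\sigma_1=(1+\bar\sigma)/2$ let
\[
 \Omega=\{(q,v):\ p\ge1,\ \ \sigma\le\sigma_1,\ \ |V|\le p^{-5/4}\}.
\]
A function of weight $k$ which is smooth on $\{p>0,\,\sigma<1\}$ is $\cO(\eta^k)$ on $\Omega$. There is
$c_1\ge1$ such that $p/2\le|\xi|\le c_1p$ and $|v_\alpha|\le c_1|\xi|^{-1/2}$ on $\Omega$. We put $\Lambda=4c_1$,
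take $\Theta=72\Lambda$ from Proposition \ref{local}, and set $\bar t=2\Theta\eps^{-1}$.

The number $p_*$ will be chosen large, and $\eps$ small after that. Constants do not depend on $p_*$ unless we
say so. Let $t_*\le\infty$ be the first time at which one of the inequalities
\begin{equation}\label{boot}
 p>p_*,\qquad p<2\eps^{-1},\qquad\sigma<\sigma_1,\qquad|V|<p^{-5/4}
\end{equation}
fails. We will see that $t_*$ is finite and that only the first inequality can fail.

\subsection{The equation of motion along the inspiral}

The data lie in $\cD_\eps(\Lambda)$, and $f^{\rm in}=0$. By Lemma \ref{layer}, on $[0,\bar t\,]$ the positions change
by $\cO(\eps^{-1/2})$ and the velocities by $\cO(\eps)$. For $V$ we need a better bound. Since
$\sum_\alpha m_\alpha a_\alpha^{(0)}=0$, \eqref{layerest} gives $\sum_\alpha\cV_\alpha\dot v_\alpha=\cO(\eps^{5/2})$.
Using $\int W=\frac43\me$ and $|\dot v|\le C\eps^2$ we find
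\[
 \int_0^tds\,(\cV_\alpha\dot v_\alpha)(s)=m_\alpha(v_\alpha(t)-v_\alpha^0)+\cO(\eps^2).
\]
Consequently
\begin{equation}\label{start}
 \eps p=1+\cO(\sqrt\eps),\qquad\sigma=\sigma_0+\cO(\sqrt\eps),\qquad|V|\le C\eps^{3/2}
 \qquad\text{on }[0,\bar t\,].
\end{equation}
In particular $t_*>\bar t$.

Let $\bar t\le t\le t_*$. The interval $I=[t-\Theta p(t),t]$ is contained in $[0,t_*]$, where
$|\frac{d}{ds}|\xi|^{3/2}|\le3c_1$. If $p_*$ is large, then $\frac12|\xi(t)|\le|\xi(s)|\le2|\xi(t)|$ for $s\in I$.
Hence $(q,v)\in\cD_{1/p(t)}(\Lambda)$ on $I$. Proposition \ref{local}, with $1/p(t)$ in place of $\eps$, yields
$|\dot v-h(q,v)|\le C\eta^9$. So if $P(q,v)$ is a finite sum of functions of weight at least $k$, then
\begin{equation}\label{chain}
 \frac{d}{dt}P(q,v)=DP+\cO(\eta^{k+8})\qquad\text{on }[\bar t,t_*].
\end{equation}

\subsection{Balance of momentum, energy and angular momentum}

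For $k=0,2,3,4$ we have $\sum_\alpha\cE_\alpha^{(k)}=\frac{d}{dt}P^{(k)}$ with an expression $P^{(k)}$ of weight
$k+1$, and $P^{(0)}=MV$. For even $k$ this follows from \eqref{EL} and translation invariance. For $k=3$ it is
clear from the formula for $\cE^{(3)}$. Put $\hat P=\sum_kP^{(k)}|_h$. By \eqref{resid} and \eqref{chain},
\begin{equation}\label{mom}
 \hat P=MV+\cO(\eta^3),\qquad\frac{d}{dt}\hat P=\cO(\eta^9).
\end{equation}

Let $g=-\kappa\xi/(\mu|\xi|^3)$. Then $\sum_\beta e_\beta a_\beta^{(0)}=\er g$, and on functions of $(\xi,\zeta)$ the
operator $D_0$ generates the Kepler flow $\dot\zeta=g$. By \eqref{resid},
\begin{equation}\label{dar}
 \big(\cE_\alpha^{(0)}+\cE_\alpha^{(2)}\big)\big|_h=\frac{e_\alpha\er}{6\pi}D_0g+\cO(\eta^8).
\end{equation}
The left-hand side is the Euler--Lagrange expression of $\cL_{\rm D}$. Let $H_{\rm D}$ be the energy of
$\cL_{\rm D}$; on $\Omega$ it equals $H+\cO(\eta^4)$. We multiply \eqref{dar} by $v_\alpha$, sum over $\alpha$, and use
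$\sum_\alpha e_\alpha v_\alpha=(e_1+e_2)V+\er\zeta$ and $|V|\le\eta^{5/2}$. This gives
\[
 DH_{\rm D}=f_1+\cO(\eta^9),\qquad f_1=\frac{\er^2}{6\pi}\,\zeta\cdot D_0g.
\]

Next we regard $\cL_{\rm D}$ as a function of $(\xi,\zeta,V)$ and put
$L_{\rm D}=\xi\wedge\partial_\zeta\cL_{\rm D}=L+\cO(\eta)$. The Euler--Lagrange expression for $\xi$ is $m_2/M$ times
the one for $q_1$ minus $m_1/M$ times the one for $q_2$. By \eqref{dar} it equals
$\frac{\er^2}{6\pi}D_0g+\cO(\eta^8)$. Rotation invariance gives
\[
 \xi\wedge\partial_\xi\cL_{\rm D}+\zeta\wedge\partial_\zeta\cL_{\rm D}=-V\wedge\partial_V\cL^{(2)}=\cO(|V|\eta^3).
\]
Since $\xi\wedge D_0g=-\kappa L/(\mu^2|\xi|^3)$, we obtain
\[
 DL_{\rm D}=f_2+\cO(\eta^6+|V|\eta^3),\qquad f_2=-\Gamma L|\xi|^{-3}.
\]

We remove the oscillating parts of $f_1$ and $f_2$ by averaging. On $\{p>0,\,\sigma<1\}$ the Kepler flow $\Psi_s$ is
periodic, and its period $T_{\rm K}$ is a smooth function of weight $-3$. Let $f(\xi,\zeta)$ have weight $k$, let
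$\langle f\rangle$ be its time average, and put
\[
 \chi_f=\frac1{T_{\rm K}}\int_0^{T_{\rm K}}ds\;s\,(f-\langle f\rangle)\circ\Psi_s.
\]
This function is smooth and has weight $k-3$. Integration by parts shows that $D_0\chi_f=f-\langle f\rangle$. As
$a^{(1)}=0$, it follows that $D\chi_f=f-\langle f\rangle+\cO(\eta^{k+2})$.

In terms of the true anomaly $\vartheta$ one has $|\xi|=p/(1+\sqrt\sigma\cos\vartheta)$ and
$ds/T_{\rm K}=b^3|\xi|^2\,d\vartheta/(2\pi p^2)$. Hence
\[
 \langle|\xi|^{-3}\rangle=b^3p^{-3},\qquad\langle|\xi|^{-4}\rangle=b^3p^{-4}(1+\sigma/2).
\]
Moreover $\langle\zeta\cdot D_0g\rangle=-\langle g^2\rangle$, so that
$\langle f_1\rangle=-\Gamma\kappa\langle|\xi|^{-4}\rangle$. We set $\hat H=H_{\rm D}-\chi_{f_1}$ and
$\hat L=L_{\rm D}-\chi_{f_2}$. Then $\hat H=H+\cO(\eta^4)$ and $\hat L=L+\cO(\eta)$, and by \eqref{chain}
\[
 \frac{d\hat H}{dt}=-\Gamma\kappa\,b^3p^{-4}(1+\sigma/2)+\cO(\eta^9),\qquad
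 \frac{d\hat L}{dt}=-\Gamma b^3p^{-3}L+\cO(\eta^6+|V|\eta^3).
\]
Finally we put $\hat p=\hat L^2/(\mu\kappa)$, $\hat\sigma=1+2\hat H\hat p/\kappa$ and $\hat b=\sqrt{1-\hat\sigma}$, so that
\begin{equation}\label{hats}
 \hat p=p\,(1+\cO(\eta^2)),\qquad\hat\sigma=\sigma+\cO(\eta^2).
\end{equation}
With $\theta=\eta+|V|\eta^{-2}$ we arrive at
\begin{equation}\label{secular}
 \frac{d\hat p}{dt}=-2\Gamma\hat p^{-2}\big(\hat b^3+\cO(\theta)\big),\qquad
 \frac{d\hat\sigma}{dt}=-3\Gamma\hat p^{-3}\big(\hat\sigma\hat b^3+\cO(\theta)\big)\qquad\text{on }[\bar t,t_*].
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{spiral}}

By \eqref{boot} we have $\theta\le2\eta^{1/2}$, and $\hat b$ is bounded away from zero. For large $p_*$,
\eqref{secular} therefore gives $d\hat p/dt\le-c_2\hat p^{-2}$ with some $c_2>0$. Thus $\hat p$ decreases, $t_*$ is
finite, and
\begin{equation}\label{integr}
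 \int_s^tdt'\,p^{-k}\le C\int_{\hat p(t)}^{\hat p(s)}dy\,y^{2-k},\qquad\bar t\le s\le t\le t_*.
\end{equation}
We use this with three values of $k$.

With $k=9/2$, \eqref{mom} and \eqref{start} give $|V|\le C\eps^{3/2}+Cp^{-3/2}\le Cp^{-3/2}$. This is the first
bound in \eqref{laws}, and it improves the bound on $\theta$ to $\theta\le C\eta$.

Now \eqref{secular} implies $\frac{d}{dt}(\hat\sigma\hat p^{-3/2})=\cO(p^{-5})$. With $k=5$ we obtain
\[
 \hat\sigma(t)=\hat\sigma(\bar t)\big(\hat p(t)/\hat p(\bar t)\big)^{3/2}+\cO(p(t)^{-1/2}).
\]
In view of \eqref{start} and \eqref{hats} this is the second bound in \eqref{laws}. Since
$\hat p(t)\le\hat p(\bar t)$, we also get
\[
 \sigma\le\bar\sigma+C\sqrt\eps+Cp_*^{-1/2},\qquad\eps p\le1+C\sqrt\eps+Cp_*^{-1},\qquad
 |V|\le Cp_*^{-1/4}p^{-5/4}.
\]
We now fix $p_*$ so large, and then $\eps$ so small, that the last three inequalities in \eqref{boot} still hold at
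$t_*$. Hence $t_*$ is the first time at which $p=p_*$, and $|\xi(t_*)|\le c_1p_*$. From here on constants may
depend on $p_*$.

Without its error terms, \eqref{secular} gives $d\hat b/dt=\frac32\Gamma\hat p^{-3}\hat b^2(1-\hat b^2)$, and then
\[
 \frac{d}{dt}\log\cT(\hat p,\hat\sigma)
 =\frac{3}{\hat p}\frac{d\hat p}{dt}-\frac{1+3\hat b}{\hat b(1+\hat b)}\frac{d\hat b}{dt}
 =-\frac32\,\Gamma\hat p^{-3}\,\hat b(1+\hat b)^2=-\frac1{\cT(\hat p,\hat\sigma)}.
\]
Including the error terms we thus have $\frac{d}{dt}\cT(\hat p,\hat\sigma)=-1+\cO(p^{-1/2})$. We integrate from $t$
to $t_*$ and use \eqref{integr} with $k=1/2$. Since $\cT(\hat p,\hat\sigma)$ is $\cO(1)$ at $t_*$ and differs from
$\cT(p,\sigma)$ by $\cO(p^2)$, the third bound in \eqref{laws} follows for $t\ge\bar t$.

For $t\le\bar t$ all three bounds follow from \eqref{start} and the bounds at $\bar t$. The formula for $t_*$ is the
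case $t=0$.\hfill$\Box$

\section{Appendix A: Proof of Lemma \ref{diff}}

We write $\|\delta\|=\|\delta\|_{[t-\ell,t]}$. For $0\le\tau\le\ell$,
\begin{equation}\label{twice}
 |(v-u)(t-\tau)|\le\tau\|\delta\|,\qquad|(q-r)(t-\tau)|\le\tau^2\|\delta\|.
\end{equation}
Since $v(t)=u(t)=\cO(\eta)$, the kinetic terms of $\cE_\alpha[q]$ and $\cE_\alpha[r]$ differ by
$\mb\delta_\alpha(t)+\cO(\eta^2\|\delta\|)$.

\subsection{The self-force}

Let $K(\tau,z)=\frac{\tau}{4\pi}\int_{S^2}d^2\omega\,\psi(z-\tau\omega)$. This function is smooth, radial in $z$, and
solves the wave equation. It vanishes for $\tau-|z|>2R$, and $K(0,\cdot)=0$. Passing to polar coordinates in
\eqref{pot} we find
\begin{gather*}
 F_{\alpha\alpha}(t)=\int_0^{3R}d\tau\,S\big(\tau,\,q_\alpha(t)-q_\alpha(t-\tau),\,v_\alpha(t-\tau),\,v_\alpha(t)\big),\\
 S(\tau,z,v',v)=-\partial_\tau K(\tau,z)\,v'-\nabla K(\tau,z)+v\wedge(\nabla K(\tau,z)\wedge v').
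\end{gather*}
We have $K(\tau,0)=\frac32W(\tau)$ and $\nabla K(\tau,0)=0$. The Hessian of $K(\tau,\cdot)$ at the origin is the
identity times $\frac13\Delta K(\tau,0)=\frac12W''(\tau)$. So $S(\tau,0,0,0)=0$, and the part of $S$ which is linear
in $(z,v',v)$ is
\[
 S_1=-\tfrac32W'(\tau)v'-\tfrac12W''(\tau)z.
\]
We integrate by parts twice, using that $z$ and $W$ vanish at $\tau=0$. The contribution of $S_1$ to
$F_{\alpha\alpha}$ is then
\[
 -\int_0^{2R}d\tau\,W'(\tau)v_\alpha(t-\tau)=-\int_0^{2R}d\tau\,W(\tau)\dot v_\alpha(t-\tau).
\]
For both paths the arguments $(z,v',v)$ are $\cO(\eta)$, and in this region the gradient of $S-S_1$ is $\cO(\eta)$.
By \eqref{twice} the arguments for the two paths differ by $\cO(\|\delta\|)$. Hence
\[
 F_{\alpha\alpha}[q]-F_{\alpha\alpha}[r]=-\int_0^{2R}d\tau\,W(\tau)\delta_\alpha(t-\tau)+\cO(\eta\|\delta\|).
\]

\subsection{The interaction force}

Let $\alpha\ne\beta$. For $|y|\le2R$ let $\tau$ be the delay, and put $z=q_\alpha(t)+y-q_\beta(t-\tau)$,
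$\hat z=z/|z|$, $v'=v_\beta(t-\tau)$ and $\dot v'=\dot v_\beta(t-\tau)$. The Li\'enard--Wiechert fields
\cite[\S63]{LL} are
\[
 E'=\frac{(1-v'^2)(\hat z-v')}{4\pi(1-\hat z\cdot v')^3|z|^2}
 +\frac{\hat z\wedge((\hat z-v')\wedge\dot v')}{4\pi(1-\hat z\cdot v')^3|z|},\qquad B'=\hat z\wedge E'.
\]
Jumps of $\dot v_\beta$ affect only a null set of $y$. Thus
\[
 F_{\alpha\beta}(t)=\int d^3y\,\psi(y)\Big[\mathcal F_2(z,v',v_\alpha(t))+\mathcal F_1(z,v',v_\alpha(t))\,\dot v'\Big],
\]
where $\mathcal F_i$ is smooth for $z\ne0$, $|v'|<1$, and homogeneous of degree $-i$ in $z$.

Let $\tilde\tau,\tilde z,u',\dot u'$ be the corresponding quantities for the path $r$. As $q_\alpha(t)=r_\alpha(t)$,
\[
 |\tau-\tilde\tau|\le|z-\tilde z|\le\ell^2\|\delta\|+\tfrac14|\tau-\tilde\tau|.
\]
So both $|\tau-\tilde\tau|$ and $|z-\tilde z|$ are at most $C\eps^{-2}\|\delta\|$. We let the shift of the delay act on
the smooth path, for which $|\dot u|\le C\eps^2$ and $|\ddot u|\le C\eps^{7/2}$. This gives
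\begin{align*}
 |v'-u'|&\le\ell\|\delta\|+C\eps^2|\tau-\tilde\tau|\le C\eps^{-1}\|\delta\|,\\
 |\dot v'-\dot u'|&\le\|\delta\|+C\eps^{7/2}|\tau-\tilde\tau|\le C\|\delta\|.
\end{align*}
Both $z$ and $\tilde z$ lie within $\cO(\eps^{-1/2})$ of $\xi_{\alpha\beta}(t)$, whose length is of order $\eps^{-1}$. By
the mean value theorem, the values of $\mathcal F_i$ for the two paths differ by at most
\[
 C\big(\eps^{i+1}\eps^{-2}+\eps^i\eps^{-1}\big)\|\delta\|\le C\eps^{i-1}\|\delta\|.
\]
Together with $|\mathcal F_1|\le C\eps$ and $|\dot u'|\le C\eps^2$ this yields
$|F_{\alpha\beta}[q]-F_{\alpha\beta}[r]|\le C\eps\|\delta\|$. Adding the kinetic, self-force and interaction terms
proves the lemma.\hfill$\Box$

\section{Appendix B: Proof of Lemmas \ref{generic} and \ref{volterra}}

The function $\tilde W$ is entire. Since $W$ is smooth, compactly supported, and $W(0)=0$, two integrations by
parts give $|\tilde W(\lambda)|\le C(1+|\lambda|)^{-2}$ for ${\rm Re}\,\lambda\ge-1$. From
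$\tilde W(\lambda)=\frac23\int d^3y\,\psi(y)e^{-\lambda|y|}/(4\pi|y|)$ we obtain
\begin{equation}\label{Wt}
 \tilde W(\lambda)=\frac23\int d^3k\,\frac{|\hat\varphi(k)|^2}{k^2+\lambda^2}\quad({\rm Re}\,\lambda>0),\qquad
 {\rm Im}\,\tilde W(i\omega)=-\frac{4\pi^2}{3}\,\omega\,|\hat\varphi(k)|^2\Big|_{|k|=|\omega|}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{generic}]
Let $\Sigma$ be the set of numbers $-1/\tilde W(i\omega)$, where $\omega$ is real and $\tilde W(i\omega)$ is real and
negative. Then (N) is equivalent to $e_\alpha^2/\mb\notin\Sigma$ for all $\alpha$. As
$|\tilde W(i\omega)|\le\tilde W(0)=\frac43\me$, we have $\Sigma\subset[3/(4\me),\infty[$. By \eqref{Wt} and
$\tilde W(0)>0$, only those $\omega$ contribute for which $\hat\varphi$ vanishes on $|k|=|\omega|$. They are isolated,
because $\hat\varphi$ is radial and analytic with $\hat\varphi(0)\ne0$. Since $\tilde W(i\omega)\to0$ as
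$|\omega|\to\infty$, a bounded interval contains only finitely many points of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{volterra}]
This is the usual Paley--Wiener argument. Put $W_\alpha=e_\alpha^2W/\mb$; we may assume $e_\alpha\ne0$. For
${\rm Re}\,\lambda>0$, \eqref{Wt} shows that $\tilde W(\lambda)$ is positive if $\lambda$ is real, and is not real
otherwise. Together with (N), the function $1+\tilde W_\alpha$ thus has no zero in ${\rm Re}\,\lambda\ge0$. It tends to
$1$ as $|\lambda|\to\infty$ in ${\rm Re}\,\lambda\ge-1$. Hence it is bounded away from zero in
${\rm Re}\,\lambda\ge-\nu$ for some $\nu\in\,]0,1[$. The integral
\[
 \mathcal R(\tau)=\frac1{2\pi i}\int_{{\rm Re}\,\lambda=-\nu}d\lambda\,e^{\lambda\tau}\,
 \frac{\tilde W_\alpha(\lambda)}{1+\tilde W_\alpha(\lambda)}
\]
converges absolutely, so $|\mathcal R(\tau)|\le Ce^{-\nu\tau}$. Moving the contour to the right shows that
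$\mathcal R(\tau)=0$ for $\tau<0$. Taking Laplace transforms gives $\mathcal R+W_\alpha*\mathcal R=W_\alpha$.

For $s\in[t',t]$ we have
\[
 f(s)+\int_{t'}^sds'\,W_\alpha(s-s')f(s')
 =\frac{(\cV_\alpha f)(s)}{\mb}-\int_{t'-2R}^{t'}ds'\,W_\alpha(s-s')f(s')=:f_0(s).
\]
Therefore $f(t)=f_0(t)-\int_{t'}^tds\,\mathcal R(t-s)f_0(s)$. The second term in $f_0$ vanishes for $s>t'+2R$ and is
bounded by $C\|f\|_{[t'-2R,\,t'[}$. The claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDD} G.~Bauer, D.-A.~Deckert, D.~D\"urr: Maxwell--Lorentz dynamics of rigid charges,
Comm. Partial Differential Equations {\bf 38} (2013), 1519--1538.

\bibitem{BW} D.~Bohm, M.~Weinstein: The self-oscillations of a charged particle,
Phys. Rev. {\bf 74} (1948), 1789--1798.

\bibitem{CS} S.~Chen, J.~Shen: Smooth inertial manifolds for neutral differential equations with small delays,
arXiv:1911.07385.

\bibitem{Ch} C.~Chicone: Inertial and slow manifolds for delay equations with small delays,
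J. Differential Equations {\bf 190} (2003), 364--406.

\bibitem{CKMR} C.~Chicone, S.~M.~Kopeikin, B.~Mashhoon, D.~G.~Retzloff: Delay equations and radiation damping,
Phys. Lett. A {\bf 285} (2001), 17--26.

\bibitem{DS} T.~Damour, G.~Sch\"afer: Redefinition of position variables and the reduction of higher-order
Lagrangians, J. Math. Phys. {\bf 32} (1991), 127--134.

\bibitem{Dr} R.~D.~Driver: On Ryabov's asymptotic characterization of the solutions of quasi-linear differential
equations with small delays, SIAM Rev. {\bf 10} (1968), 329--341.

\bibitem{Ke} E.~H.~Kerner: Hamiltonian formulation of action-at-a-distance in electrodynamics,
J. Math. Phys. {\bf 3} (1962), 35--42.

\bibitem{KoS} A.~Komech, H.~Spohn: Long-time asymptotics for the coupled Maxwell--Lorentz equations,
Comm. Partial Differential Equations {\bf 25} (2000), 559--584.

\bibitem{KS1} M.~Kunze, H.~Spohn: Slow motion of charges interacting through the Maxwell field,
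Comm. Math. Phys. {\bf 212} (2000), 437--467.

\bibitem{KS2} M.~Kunze, H.~Spohn: Post-Coulombian dynamics at order 1.5, arXiv:math-ph/0102004 (2001).

\bibitem{LL} L.~D.~Landau, E.~M.~Lifshitz: {\it The Classical Theory of Fields}, 4th ed., Pergamon, Oxford, 1975.

\bibitem{Sp1} H.~Spohn: {\it Dynamics of Charged Particles and Their Radiation Field},
Cambridge University Press, 2004.

\bibitem{Sp2} H.~Spohn: Radiative damping: a case study, arXiv:1105.4470 (2011).

\bibitem{Wi} K.~Wildermuth: Zur physikalischen Interpretation der Elektronenselbstbeschleunigung,
Z. Naturforsch. {\bf 10a} (1955), 450--459.

\end{thebibliography}

\end{document}
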